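\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A Simultaneous Gorensteinification Theorem}
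\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\ldots,X_r$ be closed subschemes of a quasi-excellent noetherian scheme $W$, and let $U\subset W$ be open. Assume that the $X_i\cap U$ are Cohen--Macaulay and that no two of them share an irreducible component. We construct one blow-up of $W$, with center disjoint from $U$, after which:

1) the strict transforms of all the $X_i$ are Cohen--Macaulay;

2) the strict transform of $X_i$ is Gorenstein whenever $X_i\cap U$ is reduced and Gorenstein.

One of the $X_i$ may be $W$. This solves the embedded problem for Cohen--Macaulay and for Gorenstein singularities, in every dimension and characteristic. For a subscheme which is regularly embedded over $U$, we can also make the total transform of its ideal equal to an invertible ideal times the ideal of its strict transform.
\end{abstract}

\maketitle

\section*{Introduction}

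Hironaka's theorem \cite{Hi} is most often used in its embedded form, where a subvariety $X$ of a smooth variety $W$ is improved while the ambient space stays smooth. For arbitrary excellent schemes, embedded resolution is known when $\dim X\leq 2$ \cite{CJS}, and non-embedded resolution when $\dim X\leq 3$ \cite{CP}; see also \cite{CPS} for principalization. A non-embedded resolution theorem over perfect fields has recently been announced (see \cite{MW}). We use none of these results.

If one asks only for Cohen--Macaulay singularities, the non-embedded problem has a complete solution. Following work of Faltings \cite{Fa} and Brodmann \cite{Br}, Kawasaki \cite{Ka} constructed Cohen--Macaulay modifications in all dimensions. \v Cesnavi\v cius \cite{Ce} then showed that every quasi-excellent noetherian scheme has one which leaves its Cohen--Macaulay locus untouched. These theorems concern a single scheme, or sheaves whose support is the whole scheme. Applying them in turn to $W$ and to $X\subset W$ gives no embedded statement, since each application may undo the previous one. Nor do they provide an invertible dualizing sheaf.

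Here we solve the embedded problem, for both Cohen--Macaulay and Gorenstein singularities. For varieties the result reads as follows.

\medskip
\noindent{\bf Theorem of Embedded Gorensteinification.} {\em Let $X\subsetneq W$ be varieties over any field, with $X$ closed in $W$. Let $U\subset W$ be an open set meeting $X$ such that $U$ and $X\cap U$ are Gorenstein (resp.\ Cohen--Macaulay). There is a blow-up $W'\to W$ with center disjoint from $U$ such that:
\begin{enumerate}
\item[a)] $W'$ and the strict transform $X'$ of $X$ are Gorenstein (resp.\ Cohen--Macaulay), and $W'\setminus U$ is the support of an effective Cartier divisor.
\item[b)] If $X\cap U$ is locally a complete intersection in $U$, then $X'$ is locally a complete intersection in $W'$, and
$$\cI(X)\cO_{W'}=\cL\cdot\cI(X')$$
for an invertible ideal $\cL$ which is trivial on $U$.
\end{enumerate}}
\medskip

Part (a) holds for any finite family of subvarieties at once, and over any quasi-excellent base (Theorem \ref{main}). Thus a Gorenstein variety with finitely many closed Gorenstein subvarieties can be compactified so that all of them stay Gorenstein (Corollary \ref{compact}). Resolution does not give this even in characteristic zero, because it removes the singular points of $U$, which we must keep. We do not claim that the new points are normal.

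The factorization in (b) is the one which Bravo and Villamayor \cite{BV} obtained for desingularizations in characteristic zero. Here it needs the hypothesis stated in (b), as Example \ref{exB} shows.

\medskip
{\em Idea of the proof.} Let $t$ be an equation of the boundary $W\setminus U$. After a preparatory blow-up we use one kind of transformation: passing to the graph of a quotient $b/t^N$. If $t,b$ is a regular sequence, the graph is a Cartier divisor in a $\PP^1$-bundle, so it inherits the Cohen--Macaulay or Gorenstein property. A quotient $b/t^N$ on $X$, regular or not, has an extension to $W$ which is regular in this sense, provided its degree is large. So whatever such graphs achieve on $X$ can be achieved without harming $W$, or any subscheme already treated.

It remains to see that they are enough to improve $X$. We take $b$ and $t^N$ vanishing to high order along the non-Cohen--Macaulay locus. The part of the dualizing complex that measures the failure of the Cohen--Macaulay property is then constant along the new $\PP^1$. After $k$ steps its support is a union of $k$-dimensional fibers, so it is eventually empty. We keep control of the points of codimension one during this process. This allows a last step, the graph of an anticanonical pencil, which is Gorenstein.

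\medskip
Section \ref{form} contains the general statements, and Section \ref{total} discusses total transforms and the need for the hypotheses. Section \ref{models} introduces the transformations. In Section \ref{proofs} we deduce the theorems from Lemma \ref{key}. Section \ref{defect} computes the effect of the transformations on dualizing complexes, and Section \ref{examples} illustrates the computation. Lemma \ref{key} is proved in Section \ref{last}.

\section{Formulation of the Main Theorem}\label{form}

All schemes are noetherian, and CM stands for Cohen--Macaulay.

\begin{definition}
Let $U\subset W$ be open. A {\em $U$-admissible blow-up} $W'\to W$ is the blow-up of a closed subscheme disjoint from $U$. We regard $U$ as an open subset of $W'$. The {\em strict transform} of a closed subscheme $X\subset W$ is the schematic closure of $X\cap U$ in $W'$.
\end{definition}

If $X\cap U$ is schematically dense in $X$, this is the usual strict transform, that is, the blow-up of $X$ along the trace of the center.

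\begin{theorem}[Main Theorem]\label{main}
Let $W$ be quasi-excellent, let $U\subset W$ be open, and let $X_1,\ldots,X_r\subset W$ be closed subschemes. Assume that the $X_i\cap U$ are CM and that no two of them have a common irreducible component. Then there is a $U$-admissible blow-up $W'\to W$, with strict transforms $X'_i$, such that:
\begin{enumerate}
\item[(i)] $W'\setminus U$ is the support of an effective Cartier divisor;
\item[(ii)] every $X'_i$ is CM;
\item[(iii)] $X'_i$ is Gorenstein whenever $X_i\cap U$ is reduced and Gorenstein.
\end{enumerate}
\end{theorem}

For $r=1$, assertions (i) and (ii) are due to \v Cesnavi\v cius \cite{Ce}. Our proof does not use that case, since we need a modification of a special form.

\begin{theorem}\label{fact}
Let $W$ be quasi-excellent, let $U\subset W$ be a CM open subscheme, and let $X\subset W$ be a closed subscheme such that $X\cap U\to U$ is a regular immersion. There is a $U$-admissible blow-up $\pi:W'\to W$ satisfying (i) such that $W'$ and $X'$ are CM, $X'\to W'$ is a regular immersion, and
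$$\cI(X)\cO_{W'}=\cL\cdot\cI(X')$$
with $\cL$ an invertible ideal, trivial on $U$. If $U$ and $X\cap U$ are reduced and Gorenstein, then $W'$ and $X'$ can be taken Gorenstein.
\end{theorem}

The theorem of the Introduction is contained in these two statements.

\begin{corollary}\label{compact}
Let $U$ be a reduced Gorenstein scheme, separated and of finite type over a quasi-excellent scheme $S$. Let $X_1,\ldots,X_r\subset U$ be distinct, nowhere dense, integral Gorenstein closed subschemes. Then $U$ is the complement of an effective Cartier divisor in a proper Gorenstein $S$-scheme in which the closures of all the $X_i$ are Gorenstein. The same holds with CM in place of Gorenstein.
\end{corollary}

\begin{proof}
Take a Nagata compactification $W$ of $U$ \cite{Co}, and apply Theorem \ref{main} to $W$ and the closures of the $X_i$.
\end{proof}

\begin{parrafo}\label{tools}
We shall use the following known facts.
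\begin{enumerate}
\item[(A)] A composition of $U$-admissible blow-ups is a $U$-admissible blow-up \cite[I.5.1.4]{RG}.
\item[(B)] Let $U\subset X$ be the complement of an effective Cartier divisor, and let $\cF$ be a coherent sheaf, locally free on $U$. On some $U$-admissible blow-up, the pullback of $\cF$ modulo its sections supported off $U$ is locally free \cite[I.5.2.2]{RG}. This remains true after further $U$-admissible blow-ups.
\item[(C)] The CM locus and the Gorenstein locus of a quasi-excellent scheme are open \cite[\S 24]{Ma}. Both properties ascend along regular morphisms and descend along flat local homomorphisms \cite[\S 23]{Ma}.
\item[(D)] If a proper ideal $K$ of a CM local ring $R$ is a canonical module, then $K$ has height one and $R/K$ is Gorenstein \cite[3.3.18]{BH}.
\end{enumerate}
\end{parrafo}

\section{Total transforms and the role of the hypotheses}\label{total}

If nothing is required of the singularities, the total transform can be factored by a dilatation along a thick boundary. We record the form of this familiar construction that we need.

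\begin{lemma}\label{dilat}
Let $E$ be an effective Cartier divisor on a scheme $Y$, and put $V=Y\setminus E$. Let $\cI\subset\cO_Y$ be an ideal, and let $X$ be the schematic closure of the subscheme of $V$ defined by $\cI$. Let $Y'$ be the blow-up of $\cI+\cO(-NE)$, and let $\cL$ be the extension of this ideal to $Y'$. For all large $N$:
\begin{enumerate}
\item[(a)] The strict transform $X'$ is isomorphic to $X$, and $\cI\cO_{Y'}=\cL\cdot\cI(X')$.
\item[(b)] Assume that $X\cap V\to V$ is a regular immersion, and that the quotient $\cN$ of $\cI\otimes\cO_X$ by its sections supported on $E$ is locally free. Then $X'\to Y'$ is a regular immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Y=\Spec R$, with $E$ defined by $t$ and $\cI$ given by $I\subset R$. Put $I_1=I:t^\infty$ and $I_2=I^2:t^\infty$. Take $N$ with $t^NI_1\subset I$ and $t^NI_2\subset I^2$.

Write $\cI\cO_{Y'}=\cL\cdot\cI'$. The zero scheme of $\cI'$ lies in the chart $R'=R[I/t^N]$, where its ideal is $I'=(I/t^N)R'$. The map $R\to R'/I'$ is onto and kills $I_1$. Its composition with $R'/I'\to (R/I)[1/t]$ has kernel $I_1$. Hence $R'/I'=R/I_1$, which proves (a).

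Since $R'=R+I'$, the map $I\to I'/I'^2$, $f\mapsto f/t^N$, is onto. It kills $I\cap I_2$, because $I_2/t^N\subset I^2/t^{2N}$. As $\cN=I/(I\cap I_2)$, we get a surjection $\Sym_{R/I_1}\cN\to\gr_{I'}R'$. Under the hypotheses of (b), it is bijective after inverting $t$, and its source has no $t$-torsion. So it is an isomorphism, and $I'$ is locally generated by a regular sequence.
\end{proof}

As in \cite{BV}, the factorization allows Koszul complexes to be transported.

\begin{corollary}
In Theorem \ref{fact}, let $X$ be the zero scheme of a section of a vector bundle $\mathcal E$, the section being regular over $U$. Then it induces a regular section of $\pi^*\mathcal E\otimes\cL$ with zero scheme $X'$. In particular its Koszul complex resolves $\cO_{X'}$.
\end{corollary}

\begin{proof}
The induced map $\pi^*\mathcal E^\vee\otimes\cL^{-1}\to\cO_{W'}$ has image $\cI(X')$. The scheme $W'$ is CM, and the codimension of $X'$ is the rank of $\mathcal E$.
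\end{proof}

\begin{example}\label{exA}
{\em The word ``reduced'' cannot be omitted in Theorem \ref{main}(iii).} Let
$$X=\Spec k[t,x,y]/(xy,\ x^2-ty^2,\ y^3),\qquad U=\{t\neq0\}.$$
On $U$ the third equation is redundant, so $U$ is a complete intersection. Suppose that $X$ has a Gorenstein strict transform under some $U$-admissible blow-up. Localizing it gives a finite free Gorenstein $k[t]_{(t)}$-algebra $S$ whose generic fiber is $Q=k(t)[x,y]/(xy,x^2-ty^2)$.

The dual of $S$ is an invertible module over a semilocal ring, so it has a generator $\lambda$. The form $\lambda(uv)$ on $S$ then has unit determinant. On the other hand, in the basis $1,x,y,y^2$ of $Q$ its determinant is $-t\lambda(y^2)^4$, which has odd valuation. This is impossible, since a change of basis multiplies the determinant by a square.
\end{example}

\begin{example}\label{exB}
{\em The factorization can fail for an immersion which is not regular.} Let $W=\Spec R\subset\mathbb A^1_t\times\mathbb A^3_{x,y,z}$ be the reduced union of the four families of lines spanned by
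$$(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,t).$$
Let $X$ be the $t$-axis and $U=W\setminus\{0\}$. The graded pieces of $R$ are free over $k[t]$, of ranks $1,3,4,4,\ldots$ For $t\neq0$ the fiber is a complete intersection of two quadrics. Comparing Hilbert functions gives $R/tR=k[x,y,z]/(xz,yz,xy(x-y))$, which is not Gorenstein. So $U$ is the Gorenstein locus of $W$, and $X$ is smooth.

Suppose that $\cI(X)\cO_{W'}=\cL\cdot\cI(X')$ on a $U$-admissible blow-up. We have $X'\cong X$. Let $S$ be the local ring of $W'$ at the origin of $X'$, and let $\ell$ generate $\cL$ there. The elements $x/\ell,y/\ell,z/\ell$ generate the ideal $I'$ of $X'$ and satisfy the homogeneous equations of $W$. They define a $k[t]$-algebra map $R\to S$, and a surjection $R\otimes_{k[t]}k[t]_{(t)}\to\gr_{I'}S$. The graded pieces of the two sides have the same ranks, since $W'\to W$ is an isomorphism at the generic point of $X$. So this surjection is bijective, and $\widehat S\cong\widehat\cO_{W,0}$. Thus $W'$ is not Gorenstein.
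\end{example}

\section{Models and elementary transformations}\label{models}

Fix a complete noetherian local ring $(A,\mm)$. It is excellent and has a dualizing complex. By the dimension formula \cite[\S 15]{Ma}, an integral projective $A$-scheme $Z$ satisfies
$$\dim\cO_{Z,x}+\dim\overline{\{x\}}=\dim Z\qquad(x\in Z),$$
and birational integral projective $A$-schemes have the same dimension. The same formula holds if $Z$ is only equidimensional. We call $\dim\cO_{Z,x}$ the codimension of $x$.

\begin{definition}
A {\em model} is a projective $A$-scheme $Y$ such that $\mm\cO_Y$ is invertible. We write $E$ for the Cartier divisor defined by $\mm\cO_Y$, $t$ for the canonical section of $\cO(E)$, and $Y^\circ=Y\setminus E$. A {\em submodel} is a closed subscheme which is a model.
\end{definition}

Morphisms of models are compatible with $E$ and $t$, so we use the same letters on all of them. A submodel is the schematic closure of its trace on $Y^\circ$.

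\begin{definition}
Let $\cM$ be a line bundle on a model $Y$, and let $q:\PP\to Y$ be the $\PP^1$-bundle which completes the total space of $\cM$. Its homogeneous coordinates $T_0,T_1$ are sections of $\cO(1)$ and $\cO(1)\otimes q^*\cM$. For $z\in H^0(Y^\circ,\cM)$, the {\em elementary transformation} $Y[z]$ is the schematic closure in $\PP$ of the graph $T_1=zT_0$.
\end{definition}

We can write $z=b/t^N$ with $N\geq1$ and $b\in H^0(Y,\cM(NE))$. Then $Y[z]$ is the blow-up of the ideal locally generated by $t^N$ and $b$. So it is a model, and a $Y^\circ$-admissible blow-up of $Y$. The strict transform of a submodel $X$ is $X[z|_X]$.

We call $z$ {\em regular} if it has such an expression in which $b$ is nonzero at every associated point of $E$.

\begin{lemma}\label{regular}
If $z=b/t^N$ is such an expression, then $Y[z]$ is the Cartier divisor in $\PP$ defined by the section
$$h=t^NT_1-bT_0\quad\text{of}\quad\cH=\cO(1)\otimes q^*\cM(NE).$$
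In particular $Y[z]$ is CM over the CM locus of $Y$, and Gorenstein over its Gorenstein locus.
\end{lemma}

\begin{proof}
Modulo $t$, the section $h$ is the nonzerodivisor $-bT_0$. So $t,h$ is a regular sequence at each common zero, and so is $h,t$. Hence $t$ is a nonzerodivisor on the divisor $h=0$, which is therefore the closure of its part over $Y^\circ$.
\end{proof}

\begin{definition}
An elementary transformation $Y[z]$ is {\em permissible} for submodels $X_1,\ldots,X_s$ if each $z|_{X_i}$ is regular or zero. A sequence of elementary transformations is permissible if each one is permissible for the current strict transforms.
\end{definition}

Since $X_i[0]\cong X_i$, a permissible sequence keeps each $X_i$ CM, or Gorenstein, if it was so.

\begin{lemma}\label{general}
Let $\cL$ be an ample line bundle on a model $Y$, and let $S\subset E$ be a finite set. Let $\cF$ be a coherent sheaf which is invertible at the points of $S$. For all large $m$, some section of $\cF\otimes\cL^m$ generates it at every point of $S$. The restriction of this section to a fixed closed subscheme $Z$ disjoint from $S$ can be prescribed arbitrarily.
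\end{lemma}

\begin{proof}
The scheme $E$ is of finite type over a field. So each point of $S$ specializes to a closed point outside $Z$ at which $\cF$ is invertible. Let $S'$ be the reduced finite scheme of these closed points. A section generating on $S'$ generates on $S$. By Serre vanishing, restriction of sections of $\cF\otimes\cL^m$ to $Z\sqcup S'$ is surjective for large $m$.
\end{proof}

The next lemma transfers transformations from a subscheme to the ambient scheme.

\begin{lemma}\label{lift}
Let $X_1,\ldots,X_s$ be CM submodels of $Y$, and let $\cL$ be ample on $Y$. Let $\phi:Z\to Y$ be a finite morphism of models which is a closed immersion over $Y^\circ$. Assume that
\begin{equation}\label{star}
\phi(Z)\text{ contains no generic point of any }E\cap X_i.
\end{equation}
Fix $N\geq0$. For all large $m$, every $z\in H^0(Z,\phi^*\cL^m(NE))$ is, on $Z^\circ$, the restriction of a section $\tilde z\in H^0(Y^\circ,\cL^m)$ which is regular on every $X_i$. The induced morphism $Z[z]\to Y[\tilde z]$ is finite.
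\end{lemma}

\begin{proof}
Let $\bar Z$ be the schematic image of $\phi$. Choose $e\geq1$ such that $\phi_*\cO_Z\subset\cO_{\bar Z}(eE)$. Then $z=b/t^{N+e}$, with $b$ a section of $\cL^m((N+e)E)$ on $\bar Z$. By Lemma \ref{general}, $b$ extends to a section $\tilde b$ on $Y$ which is nonzero at the generic points of all the $E\cap X_i$. These are their only associated points, because $X_i$ is CM. Put $\tilde z=\tilde b/t^{N+e}$. The last assertion holds because the base change of $\phi$ to $\PP$ is finite and carries graph into graph.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fact}}\label{proofs}

The following lemma improves one submodel without harming those treated earlier. It is proved in Section \ref{last}. We write $\omega_X$ for the canonical sheaf of an equidimensional model (see \ref{duality}).

\begin{lemma}\label{key}
Let $X\subset Y$ be an equidimensional submodel of dimension $n$, with $X^\circ$ CM. Let $X_1,\ldots,X_s$ be equidimensional CM submodels of dimension at least $n$, none of which has an irreducible component in common with $X$.
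\begin{enumerate}
\item[(a)] There is a sequence of elementary transformations, permissible for $X_1,\ldots,X_s$, after which the strict transform of $X$ is CM.
\item[(b)] Assume that $X^\circ$ is reduced and Gorenstein, and that $\omega_X|_{X^\circ}$ extends to a line bundle on $X$. Then the sequence can be chosen so that the strict transform is Gorenstein.
\end{enumerate}
\end{lemma}

\begin{parrafo}\label{local}
{\bf The local case.} We first prove Theorem \ref{main} when $W$ is projective over $A$ and $U$ is the complement of the closed fiber.

Blow up $\mm\cO_W$, so that $W$ is a model and the $X_i$ are submodels. Blowing up the intersection of two closed subschemes makes their strict transforms disjoint. So we may assume that, for each $i$, the closures of the connected components of $X_i^\circ$ are disjoint. Replace $X_i$ by these closures. Each $X_i^\circ$ is now connected and CM, so each $X_i$ is equidimensional. By \ref{tools}(B), we may also assume that $\omega_{X_i}|_{X_i^\circ}$ extends to a line bundle on $X_i$ whenever $X_i^\circ$ is Gorenstein.

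These properties persist under admissible blow-ups. Number the $X_i$ by non-increasing dimension. Apply Lemma \ref{key} to each in turn, with a sequence permissible for its predecessors. By \ref{tools}(A), the composition is the required blow-up. \qed
\end{parrafo}

\begin{parrafo}
{\bf Proof of Theorem \ref{main}.} We reduce to \ref{local} by the localization argument of Temkin \cite{Te}, which is also used in \cite{Ce}.

Let $W_1\to W$ be a $U$-admissible blow-up satisfying (i). Call a point of $W_1$ {\em bad} if the strict transform of some $X_i$ fails there to have the property required in (ii) or (iii). By \ref{tools}(C) and properness, the image $B(W_1)\subset W\setminus U$ of the bad points is closed. Choose $W_1$ with $B(W_1)$ minimal, and suppose that it is nonempty.

Let $x$ be a generic point of $B(W_1)$. Put $A=\widehat\cO_{W,x}$ and $Y=W_1\times_W\Spec A$. Let $V\subset Y$ be the complement of the closed fiber, and let $Y_i\subset Y$ be the pullback of the strict transform of $X_i$. The morphism $Y\to W_1$ is regular, and no point of $V$ lies over $B(W_1)$. Hence $Y_i\cap V$ is CM, and it is reduced and Gorenstein when $X_i\cap U$ is. By flatness, the preimage of $U$, which lies in $V$, is schematically dense in $Y_i$. Also by flatness, generic points of $Y_i$ map to generic points of $X_i\cap U$. So the $Y_i$ have no common components.

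Apply \ref{local} to $Y$, $V$ and the $Y_i$. The center of the resulting blow-up is a closed subscheme of $W_1\times_W\Spec(\cO_{W,x}/\mm_x^k)$ for some $k$. Its schematic closure in $W_1$ lies over $\overline{\{x\}}$, and pulls back to the given center in $Y$. Let $W_2$ be the blow-up of this closure.

Then $W_2=W_1$ over $W\setminus B(W_1)$. Blow-ups and strict transforms commute with flat base change, so \ref{tools}(C) shows that $W_2$ has no bad point over $x$. Thus $B(W_2)\subset B(W_1)\setminus\{x\}$, contrary to minimality. \qed
\end{parrafo}

\begin{parrafo}
{\bf Proof of Theorem \ref{fact}.} First make the boundary a Cartier divisor $E$. Next apply \ref{tools}(B) to the pullback of $\cI(X)/\cI(X)^2$ to the strict transform of $X$, blowing up the same center in the ambient scheme. Then apply Theorem \ref{main} to that strict transform alone.

We obtain $W_1\to W$, with strict transform $X_1$ which is CM (resp.\ Gorenstein). Put $\cI=\cI(X)\cO_{W_1}$. The sheaf $\cI\otimes\cO_{X_1}$ is a quotient of the pullback of $\cI(X)/\cI(X)^2$, and agrees with it over $U$. So the hypotheses of Lemma \ref{dilat}(b) hold. That lemma gives $W_2\to W_1$ on which the total transform factors as required, and in which the strict transform $X_2\cong X_1$ is regularly embedded.

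It follows that the CM (resp.\ Gorenstein) locus $U_2$ of $W_2$ contains $U\cup X_2$. In the Gorenstein case $W_2$ is reduced, since $U$ is reduced and schematically dense. Apply Theorem \ref{main} to the single subscheme $W_2$ and the open set $U_2$. Nothing changes near $X_2$, and $\cI(X_2)$ is trivial elsewhere, so the factorization is preserved. \qed
\end{parrafo}

\section{The defect complex}\label{defect}

\begin{parrafo}\label{duality}
We recall some facts from Grothendieck duality \cite{Ha}. Let $\omega_A^\bullet$ be a normalized dualizing complex. For $f:Z\to\Spec A$ projective, put $\omega_Z^\bullet=f^!\omega_A^\bullet$ and $D=R\Hom(-,\omega_Z^\bullet)$. Complexes are bounded with coherent cohomology, and $\tau$ denotes canonical truncation.
\begin{enumerate}
\item $D$ is an involution, and it commutes with finite pushforward.
\item If $q:Z'\to Z$ is smooth of relative dimension $e$, then $\omega^\bullet_{Z'}=q^*\omega_Z^\bullet\otimes\Omega_q^e[e]$.
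\item If $\cF$ is a sheaf with $\dim\Supp\cF\leq d$, then $D\cF$ lies in degrees $\geq-d$.
\end{enumerate}
Let $Z$ be equidimensional of dimension $n$. The sheaf $\omega_Z=H^{-n}(\omega_Z^\bullet)$ has full support and satisfies Serre's condition $S_2$ \cite[Tag 0AWE]{St}. Define the {\em defect complex} $C_Z=\tau_{>-n}\omega_Z^\bullet$, so that there is a triangle
\begin{equation}\label{triangle}
\omega_Z[n]\longrightarrow\omega_Z^\bullet\longrightarrow C_Z\longrightarrow.
\end{equation}
The support of $C_Z$ is the non-CM locus. Away from it, the stalks of $\omega_Z$ are canonical modules.
\end{parrafo}

In this section $Z$ is an equidimensional model of dimension $n$, and $Z^\circ$ is CM. In particular $Z$ has no embedded points, so it is CM in codimension one.

The algebra $\cB=\Hom(\omega_Z,\omega_Z)$ satisfies $S_2$ and has full support. It equals $\cO_Z$ on the CM locus. It has no $t$-torsion, so it is commutative. Let $\nu:Z^\dagger=\Spec\cB\to Z$ be the corresponding finite morphism. This is the usual $S_2$-hull: $Z^\dagger$ is an $S_2$ model, and $\nu$ is an isomorphism over the CM locus.

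\begin{lemma}\label{hull}
$\nu_*C_{Z^\dagger}\cong D\,\tau_{\geq2}\,D\,C_Z$.
\end{lemma}

\begin{proof}
The complex $G=D(\omega_Z[n])$ lies in degrees $\geq0$, and $H^0(G)=\cB$. Put $K=\tau_{\geq1}G$. Dualizing (\ref{triangle}) gives a triangle $DC_Z\to\cO_Z\to G\to$, whence $K[-1]\cong\tau_{\geq2}DC_Z$. Dualizing $\cB\to G\to K\to$ gives
$$\omega_Z[n]\longrightarrow D\cB\longrightarrow D(K[-1])\longrightarrow.$$
The composite $\omega_Z\to H^{-n}(D\cB)\to H^{-n}(D\cO_Z)=\omega_Z$ is the identity. Its second arrow is bijective by \ref{duality}(3), since $\cB/\cO_Z$ is supported in dimension at most $n-2$. So its first arrow is bijective too. Therefore $D(K[-1])\cong\tau_{>-n}D\cB=\nu_*C_{Z^\dagger}$.
\end{proof}

We say that an ideal $\cJ$ {\em kills} $C_Z$ if $C_Z$ is represented by a bounded complex of coherent sheaves annihilated by $\cJ$. There is such an ideal with zero set $\Supp C_Z$. Indeed, take the sections with that support in an injective resolution, truncate, and pass to a quasi-isomorphic coherent subcomplex.

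\begin{lemma}\label{pencil}
Let $z=b/t^N$ be as in Lemma \ref{regular}, and let $i:Z[z]\to\PP$ be the inclusion. Assume that $t^N$ and $b$ lie locally in an ideal $\cJ$ which kills $C_Z$. Then
$$i_*C_{Z[z]}\cong\tau_{>-n}\bigl((q^*C_Z\otimes\cH)\oplus q^*C_Z[1]\bigr)\otimes\Omega^1_q.$$
\end{lemma}

\begin{proof}
For a complex $K$ on $Z$, let $\Phi(K)$ be the tensor product of $q^*K$ with the complex $[\cO\xrightarrow{h}\cH]$, placed in degrees $-1,0$. By Lemma \ref{regular} and \ref{duality}(2),
$$i_*\omega^\bullet_{Z[z]}=D(i_*\cO_{Z[z]})=\Phi(\omega_Z^\bullet)\otimes\Omega^1_q.$$
The complex $\Phi(\omega_Z[n])$ lies in degrees $\leq-n$. Applying $\Phi$ to (\ref{triangle}), we get $\tau_{>-n}\Phi(\omega_Z^\bullet)\cong\tau_{>-n}\Phi(C_Z)$. Finally, $h$ acts as zero on the pullback of a complex annihilated by $\cJ$. So $\Phi(C_Z)$ is the stated direct sum.
\end{proof}

The passage from CM to Gorenstein rests on \ref{tools}(D). Its use to produce Gorenstein anticanonical divisors is well known in liaison theory \cite{KM}. We apply it on the $\PP^1$-bundle.

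\begin{lemma}\label{anti}
Assume that $Z$ is CM, that it is Gorenstein at the generic points of $E$, and that $\omega_Z|_{Z^\circ}$ extends to a line bundle on $Z$. Let $\cL$ be ample. There is an $N$ such that, for all large $m$, some $z\in H^0(Z,\cL^m(NE))$ makes $Z[z]$ Gorenstein.
\end{lemma}

\begin{proof}
After twisting the given line bundle by a multiple of $E$, its identification with $\omega_Z$ on $Z^\circ$ extends to an injection of $\omega_Z$ into it. So there is an ideal $\cK\subset\cO_Z$, trivial on $Z^\circ$, which is locally isomorphic to $\omega_Z$. The sheaf $\cF=\Hom(\cK,\cO_Z)$ is contained in some $\cO(NE)$, and it is invertible at the generic points of $E$. By Lemma \ref{general}, choose $z\in H^0(\cF\otimes\cL^m)$ generating at those points.

Multiplication by $T_1-zT_0$ defines a map
$$u:q^*\cK\otimes\cO(-1)\otimes q^*\cL^{-m}\longrightarrow\cO_\PP.$$
It is injective over $Z^\circ$, and its source has no $t$-torsion, so it is injective. The scheme $\PP$ is CM, and the stalks of $q^*\cK$ are canonical modules. By \ref{tools}(D), the image of $u$ defines a Gorenstein subscheme $Z'$ of pure codimension one. Over $Z^\circ$ it is the graph of $z$.

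The points of codimension one of $\PP$ lying over $E$ are the generic points of the fibers $q^{-1}(\eta)$, with $\eta$ a generic point of $E$. If $\kappa$ generates $\cK_\eta$, then $\kappa z$ is a unit at $\eta$. So $\kappa T_1-\kappa zT_0$ does not vanish identically on $q^{-1}(\eta)$. Hence no associated point of $Z'$ lies over $E$, and $Z'=Z[z]$.
\end{proof}

\section{Examples}\label{examples}

Lemmas \ref{pencil} and \ref{hull} will be applied alternately. The following cases show how this removes the defect. We omit twists by line bundles.

\begin{example}
Let $Z$ be an $S_2$ model of dimension three with a single non-CM point, for instance the vertex of a cone over an abelian surface. Then $C_Z=H[2]$, with $H$ of finite length. The second summand in Lemma \ref{pencil} lies in degree $-3$ and is discarded. So $C_{Z[z]}=q^*H[2]$, which is supported on a line. Its dual lies in degree $1$, and Lemma \ref{hull} shows that $Z[z]^\dagger$ is CM.
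\end{example}

\begin{example}
Let $Z$ have dimension four and a single non-CM point, of depth three. Then $C_Z=H[3]$ and $C_{Z[z]}=q^*H[3]$. The dual of the latter lies in degree $2$, so the $S_2$-hull leaves the defect unchanged, and the non-CM locus has grown from a point to a line. A second transformation spreads the defect over a ruled surface. Its dual now lies in degree $1$, and the next $S_2$-hull is CM. So progress is measured by the number of directions along which the defect is constant.
\end{example}

\section{Proof of Lemma \ref{key}}\label{last}

We keep the names $X$ and $X_i$ for the strict transforms. Let $X^=$ be the schematic union of those $X_i$ which have dimension exactly $n$.

\begin{parrafo}
{\bf Step A: separation along the boundary.} We first arrange that
\begin{equation}\label{sep}
\dim(X\cap X^=\cap E)\leq n-2.
\end{equation}

No generic point of $X$ lies in $X^=$. If $\dim X_i>n$, no generic point of $E\cap X_i$ lies in $X^=$ either, since $\dim(E\cap X^=)\leq n-1$. Let $\cL$ be ample on $Y$. By homogeneous prime avoidance, some section $b$ of some $\cI(X^=)\otimes\cL^m$ is nonzero at all these points.

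Put $z=b/t^N$, a section of $\cL^m(-NE)$ over $Y^\circ$. It is zero on $X^=$ and regular on the other $X_i$, so $Y[z]$ is permissible. The strict transform of $X^=$ lies in $\{T_1=0\}$. Apply Lemma \ref{dilat}(a) on $X$ to the ideal of $b$. For large $N$ it shows that $X[z]\cap\{T_1=0\}$ is the schematic closure of $X^\circ\cap\{b=0\}$. This is a model of dimension at most $n-1$, so it meets $E$ in dimension at most $n-2$. Replacing $Y$ by $Y[z]$, we have (\ref{sep}).
\end{parrafo}

\begin{parrafo}
{\bf Step B: a CM model finite over the strict transform.} We start from a finite morphism $Z_0\to X$, which is an isomorphism over $X^\circ$, with $Z_0$ an $S_2$ model. In case (a) take $Z_0=X^\dagger$.

In case (b) take the normalization of $X$ in $X^\circ$. It is finite because $X$ is reduced and excellent. Its affine rings $R$ are integrally closed in $R[1/t]$, and this makes $R_{\mathfrak p}$ a discrete valuation ring for every associated prime $\mathfrak p=(t):v$ of $t$. Indeed, $v/t\notin R_{\mathfrak p}$ is not integral over $R_{\mathfrak p}$, so it cannot carry $\mathfrak pR_{\mathfrak p}$ into itself. It therefore carries $\mathfrak pR_{\mathfrak p}$ onto $R_{\mathfrak p}$, and $\mathfrak pR_{\mathfrak p}$ is invertible. It follows that $Z_0$ is $S_2$ and Gorenstein in codimension one.

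Let $F_0\subset Z_0$ be the preimage of $X^=\cap E$, together with, in case (b), the non-Gorenstein locus of $Z_0$. This is a closed subset of $E$, of codimension at least two in $Z_0$.

Put $P_0=Y_0=Y$. We construct inductively
$$Z_k\xrightarrow{\ \phi_k\ }Y_k\subset P_k\xrightarrow{\ p_k\ }P_0$$
with the following properties:
\begin{enumerate}
\item[(I)] $p_k$ is a composition of $k$ $\PP^1$-bundles, and the closed subscheme $Y_k$ is obtained from $Y$ by a permissible sequence.
\item[(II)] $Z_k$ is an $S_2$ model over $Z_0$, the morphism $\phi_k$ is finite, and it identifies $Z_k^\circ$ with $X^\circ$.
\item[(III)] The preimage $F_k\subset Z_k$ of $F_0$ has codimension at least two. In case (b), $Z_k$ is Gorenstein outside $F_k$.
\end{enumerate}
These imply (\ref{star}) for $\phi_k$. If $\dim X_i>n$, the components of $E\cap X_i$ have dimension at least $n$, whereas $\dim(E\cap Z_k)=n-1$. If $\dim X_i=n$, they have dimension $n-1$, whereas their preimage in $Z_k$ lies in $F_k$.

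Suppose that stage $k$ has been constructed. Choose an ideal $\cJ$ which kills $C_{Z_k}$ and has zero set $\Supp C_{Z_k}$. This set lies in $E$, so $\cO(-NE)\subset\cJ$ for some $N\geq1$. It has codimension at least three, because $Z_k$ is $S_2$. Let $S$ consist of the generic points of $E\cap Z_k$ and the finitely many points of $F_k$ of codimension two. Then $\cJ$ is the unit ideal at the points of $S$.

Let $\cL$ be ample on $P_k$. For large $m$, Lemma \ref{general} gives a section $b$ of $\cJ\otimes\phi_k^*\cL^m(NE)$ which is nonzero on $S$. Put $z=b/t^N$. It is regular, since a Cartier divisor on an $S_2$ scheme has no embedded points. Extend it to $\tilde z$ by Lemma \ref{lift}. Let $q:P_{k+1}\to P_k$ be the $\PP^1$-bundle completing $\cL^m$, and set
$$Y_{k+1}=Y_k[\tilde z],\qquad Z_{k+1}=Z_k[z]^\dagger.$$
Properties (I) and (II) hold by construction.

For (III), let $y\in Z_k[z]$ lie over $x\in F_k$. If $x$ has codimension two, then $b(x)\neq0$, so $Z_k[z]\to Z_k$ is an isomorphism near $x$. If $x$ has codimension at least three, Lemma \ref{regular} gives
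$$\dim\cO_{Z_k[z],y}\geq\dim\cO_{Z_k,x}-1\geq2.$$
Passing to the $S_2$-hull preserves codimension. In case (b), Lemma \ref{regular} also shows that $Z_k[z]$ is Gorenstein over $Z_k\setminus F_k$, and there the hull changes nothing. This completes the construction.

\medskip
\noindent{\bf Claim:} {\em $Z_k$ is CM for $k\geq n-2$.}
\medskip

\noindent{\em Proof of the Claim.} Call a complex on $P_k$ {\em constant} if it is isomorphic, in the derived category, to a finite direct sum of complexes $p_k^*K\otimes\cN$, with $K$ a complex on $P_0$ and $\cN$ a line bundle on $P_k$. This class is stable under shifts and twists. It is stable under truncations, because $p_k$ is flat. It is stable under $D$, because
$$D(p_k^*K\otimes\cN)=p_k^*(DK)[k]\otimes\Omega_{p_k}^k\otimes\cN^{-1}.$$
Also, $q^*$ takes constant complexes on $P_k$ to constant complexes on $P_{k+1}$.

Let $C_k$ be the pushforward of $C_{Z_k}$ to $P_k$. Finite pushforward commutes with $D$, with truncation and with flat base change. The line bundle $\cH$ of Lemma \ref{pencil} comes from $P_{k+1}$. So Lemmas \ref{pencil} and \ref{hull} give
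$$C_{k+1}\cong D\,\tau_{\geq2}\,D\Bigl(\tau_{>-n}\bigl((q^*C_k\otimes\cH)\oplus q^*C_k[1]\bigr)\otimes\Omega^1_q\Bigr).$$
Since $C_0$ is constant, so is every $C_k$. If $C_k\neq0$, its support therefore contains a fiber of $p_k$, which has dimension $k$. But this support is a finite image of the non-CM locus of the $S_2$ scheme $Z_k$, so it has dimension at most $n-3$. The Claim follows.
\end{parrafo}

\begin{parrafo}
{\bf Step C: embedding the CM model.} Fix $k\geq\max(0,n-2)$, and write $\phi:Z\to Y$ for $\phi_k$. The schematic image of $\phi$ is the strict transform $X$. Suppose that $\phi_*\cO_Z\neq\cO_X$.

Let $\cL$ be ample on $Y$. For large $m$ the sheaf $\phi_*\cO_Z\otimes\cL^m$ is globally generated, so it has a section $z$ which is not a section of $\cO_X\otimes\cL^m$. Extend $z$ by Lemma \ref{lift}. As $z$ has no poles on $Z$, we have $Z[z]=Z$. We thus get a finite morphism $Z\to Y[\tilde z]$, which still satisfies (\ref{star}) by the argument following (III).

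Its image $X[z]$ is the spectrum of the subalgebra of $\phi_*\cO_Z$ generated locally by $z$. This subalgebra is strictly larger than $\cO_X$. An ascending chain of coherent subalgebras of $\phi_*\cO_Z$ is finite. So after finitely many permissible transformations the strict transform of $X$ is $Z$. This proves (a).
\end{parrafo}

\begin{parrafo}
{\bf Step D: the Gorenstein case.} In case (b), the strict transform $Z$ is now CM, and it is Gorenstein in codimension one by (III). The sheaf $\omega_Z|_{Z^\circ}$ extends to a line bundle, namely the pullback of the one given on the original $X$.

Let $\cL$ be ample on $Y$. For a fixed $N$ and all large $m$, Lemma \ref{anti} gives $z\in H^0(Z,\cL^m(NE))$ with $Z[z]$ Gorenstein. Condition (\ref{star}) holds, so Lemma \ref{lift} extends $z$ to a section defining a permissible transformation of $Y$. The strict transform of $X$ under it is $Z[z]$. This proves (b). \qed
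\end{parrafo}

\begin{thebibliography}{CPS}

\bibitem[BV]{BV} A. Bravo and O. Villamayor U., {\em A strong desingularization theorem}, arXiv preprint, April 2001.

\bibitem[Br]{Br} M. Brodmann, {\em Two types of birational models}, Comment. Math. Helv. 58 (1983).

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Ce]{Ce} K. \v Cesnavi\v cius, {\em Macaulayfication of Noetherian schemes}, Duke Math. J. 170 (2021).

\bibitem[Co]{Co} B. Conrad, {\em Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. 22 (2007).

\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, {\em Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem[CP]{CP} V. Cossart and O. Piltant, {\em Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).

\bibitem[CPS]{CPS} V. Cossart, O. Piltant and B. Schober, {\em Principalization of ideals using desingularization}, arXiv:2611.36073.

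\bibitem[Fa]{Fa} G. Faltings, {\em \"Uber Macaulayfizierung}, Math. Ann. 238 (1978).

\bibitem[Ha]{Ha} R. Hartshorne, {\em Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hi]{Hi} H. Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964).

\bibitem[Ka]{Ka} T. Kawasaki, {\em On Macaulayfication of Noetherian schemes}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[KM]{KM} J. Kleppe, J. Migliore, R. Mir\'o-Roig, U. Nagel and C. Peterson, {\em Gorenstein liaison, complete intersection liaison invariants and unobstructedness}, Mem. Amer. Math. Soc. 154 (2001).

\bibitem[Ma]{Ma} H. Matsumura, {\em Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MW]{MW} MathWorld, {\em Resolution of singularities}, online entry, 2026.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, {\em Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

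\bibitem[St]{St} The Stacks Project Authors, {\em The Stacks Project}.

\bibitem[Te]{Te} M. Temkin, {\em Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008).

\end{thebibliography}

\end{document}
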